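\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\dd{\,{\rm d}}
\def\eps{\varepsilon}
\def\MRatio{\boldsymbol{\Theta}}
\def\Elas{\mathsf{C}}
\def\Proj{\mathsf{P}}
\def\Id{\mathsf{I}}
\def\Latt{\mathscr{L}}
\def\curl{\operatorname{curl}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\title{Global existence for Discrete Dislocation Dynamics in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Hudson's regularised model of three--dimensional Discrete Dislocation Dynamics, for which existence had been asserted until the density of dislocation lines blows up. The model has two readings, according to whether or not velocities are constrained to be normal to the lines. Assuming that the elasticity tensor is non--negative, we obtain solutions for all time under both. Without the constraint, the solution is unique and the density of $C^1$ lines never blows up; with any positive tangential drag, all initial data of finite mass are allowed, as are junctions. With the constraint and an isotropic resistance to bending and stretching, all $C^{1,1}$ loops have global solutions of finite density, but uniqueness fails because corners can form. For planar loops we find the sharp H\"older regularity which keeps the curvature finite.
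\end{abstract}

\maketitle

\section{Introduction}
A crystal deforms plastically when parts of its lattice slip past one another, and the curves which bound the slipped regions are called dislocations \cite{HL82}. Each of them is driven by the stress in the crystal through the Peach--Koehler force. \emph{Discrete Dislocation Dynamics} (DDD) follows these curves individually, and is a standard tool for the simulation of plasticity \cite{BC06}. Since linear elasticity assigns an infinite energy to a dislocation, the elastic fields are regularised on a small length scale $\eps$ \cite{CAWB06}.

For dislocations confined to one plane, level set methods give global weak solutions \cite{BCLM08}. In three dimensions, global generalised solutions have been obtained by variational methods for several models based on integral currents: see \cite{SvG19,R25} for energetic evolutions, and \cite{CKR26} for a relaxed rate--dependent flow. A second line of work obtains regular solutions by letting the dissipation depend on the derivative of the velocity along the line. It was begun by Hudson \cite{H18}. Fonseca, Ginster and Wojtowytsch \cite{FGW21} proved short--time existence for a similar dissipation in simplified elasticity, by viewing the flow as an ODE in a Banach space, and Schrader, Wheeler and Wheeler \cite{SWW} proved global existence for an $H^1$ gradient flow of the length of plane curves.

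The main theorem of \cite{H18} states that finitely many $C^{1,\gamma}$ loops have a unique evolution until their \emph{mass ratio}, a measure of the maximal density of lines, becomes infinite. Existence for all time is left there as an open problem, and it is the subject of this paper.

\subsection{A global theory of DDD in three dimensions}\label{sec:readings}
In \cite{H18}, a line with tangent $\tau$, Burgers vector $b$ and velocity $v$ has the dissipation potential $\int\frac12v_s\cdot A(b,\tau)v_s+\psi(b,\tau,v)\dd s$, where $\psi=+\infty$ unless $v\cdot\tau=0$. The velocity is characterised in two ways: as the minimiser of this potential minus the power of the Peach--Koehler force $f$, and as the solution of
\begin{equation}\label{eq:balance}
-(Av_s)_s+D^\perp\psi=f,
\end{equation}
tested against all $H^1$ fields, where $D^\perp$ is the gradient in directions normal to $\tau$.

These conditions are not equivalent. The subdifferential of $\psi$ at a normal vector is the line $D^\perp\psi+\R\tau$, so the minimiser satisfies \eqref{eq:balance} only up to a tangential multiplier. For example, if $A=\Id$ and a plane curve with curvature $\kappa$ has normal speed $u$, the tangential part of \eqref{eq:balance} forces $\kappa u^2$ to be constant. The regularity theory in \cite{H18} rests on \eqref{eq:balance}.

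To treat both readings, we introduce a tangential drag coefficient $\lambda\in[0,\infty]$, such that $\lambda=0$ gives \eqref{eq:balance} and $\lambda=\infty$ gives the constrained minimisation. We prove the following.
\begin{enumerate}
\item For every $\lambda$, the force stays bounded and the total length grows at most linearly.
\item For $\lambda<\infty$, the evolution is globally well--posed, and the mass ratio of $C^1$ lines stays finite.
\item For $\lambda=\infty$ and isotropic $A$, all $C^{1,1}$ loops have global solutions with finite mass ratio. Solutions are not unique in the class considered in \cite{H18}.
\item For planar loops with $\lambda=\infty$, there is a sharp regularity threshold for blow--up of the curvature.
\end{enumerate}
The first point is an adaptation of an idea of Berselli and Gubinelli \cite{BG07}, who bounded the velocity of a regularised vortex filament by its energy. The second combines the ODE viewpoint of \cite{FGW21,SWW} with a pointwise bound on $v_s$ which does not involve the shape of the lines. The third uses the observation that a corner restricts the admissible velocities, so that two nearby corners hold a line almost at rest.

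\subsection{Outline}
\S\ref{sec:main} describes the model and states the four results above as Theorems~\ref{th:energy}, \ref{th:finite}, \ref{th:normal} and~\ref{th:planar}. They are proved in \S\ref{sec:energy}, \S\ref{sec:finite}, \S\ref{sec:normal} and \S\ref{sec:planar} respectively.

\subsection{Notation}
\begin{itemize}
\item Dots denote time derivatives, and subscripts $x$ and $s$ denote derivatives with respect to the parameter and the arc length.
\item $\wedge$ is the cross product, $\mathsf{A}$ is the alternating tensor, and $\Proj=\Id-\tau\otimes\tau$. Repeated indices are summed.
\item $\|\cdot\|_\infty$ is the essential supremum norm, and $[\cdot]_\gamma$ is the $C^{0,\gamma}$ seminorm.
\item Pointwise statements about $L^\infty$ or $L^2$ functions hold almost everywhere.
\item $C$ and $c$ are positive constants which may change from line to line. They may depend on the model and, unless otherwise stated, on the initial data.
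\end{itemize}

\section{Main results}\label{sec:main}

\subsection{Dislocation networks}
A \emph{network} $M$ is a disjoint union of a finite metric graph and at most countably many circles, with finite total length. We also refer to the circles as edges. Each edge is oriented and carries a non--zero Burgers vector $b$ in a lattice $\Latt\subset\R^3$. We assume that finitely many distinct Burgers vectors occur, and that the incoming and outgoing ones have equal sums at each vertex. A \emph{system of loops} is a network which consists of finitely many circles.

Sobolev functions on $M$ are understood to be continuous at vertices. For a \emph{configuration} $U\in H^1(M;\R^3)$, we set
\[
J=|U_x|,\qquad \tau=U_x/J,\qquad {\rm d}s=J\dd x,\qquad L(U)=\int_M{\rm d}s,
\]
and we write $\kappa=\tau_s$ for the curvature vector where it exists. The \emph{mass ratio} is
\[
\MRatio(U):=\sup_{y\in\R^3,\,r>0}\ \frac1r\int_{\{|U-y|\le r\}}|b|\dd s .
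\]
It bounds from above the mass ratio, as defined in \cite{H18}, of the current carried by $U$.

An \emph{initial configuration} is a map $U^0\in W^{1,\infty}(M;\R^3)$ with $|U^0_x|=1$. Every closed integral $1$--current with compact support and multiplicities in $\Latt$ is carried by an initial configuration. Indeed, each of its three coordinates in a basis of $\Latt$ is a countable sum of closed Lipschitz curves of finite total length \cite[4.2.25]{F69}.

\subsection{Energy and the Peach--Koehler force}
Let $\Elas$ be an elasticity tensor with the usual symmetries which satisfies the Legendre--Hadamard condition, and let $\mathsf{G}$ be its Green's function. Let $\varphi^\eps=\eps^{-3}\varphi^1(\cdot/\eps)$, where $\varphi^1$ is a radial Schwartz function of integral one, and put $\mathsf{G}^\eps=\mathsf{G}*\varphi^\eps$. The elastic distortion and the energy are given by Mura's formula \cite[\S3.2]{H18}:
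\begin{gather*}
E_U=\int_M\mathcal B(U)[b,\tau]\dd s,\qquad \Phi(U)=\tfrac12(\Elas E_U,E_U)_{L^2(\R^3)},\\
\text{where}\qquad\mathcal B(y)[b,\xi]_{ij}:=\mathsf{A}_{jpl}\Elas_{mnkl}\,\mathsf{G}^\eps_{im,n}(\cdot-y)\,b_k\xi_p .
\end{gather*}
If the lines bound a surface $\Sigma$ with normal $\nu$, then up to sign $E_U$ is the sum of a gradient and the smoothed slip $\varphi^\eps*(b\otimes\nu\,\mathcal H^2|_\Sigma)$, the gradient being fixed by elastic equilibrium. The Peach--Koehler force is
\begin{equation}\label{eq:PK}
f=G(U,b)\wedge\tau,\qquad\text{where}\quad G(y,b)\cdot\xi:=\big(\Elas E_U,\curl\mathcal B(y)[b,\xi]\big)_{L^2(\R^3)} .
\end{equation}
Here the curl is that of the $L^2$--valued vector field $y\mapsto\mathcal B(y)[b,\cdot]$.

\subsection{Dissipation potential}
We make the following assumptions throughout, with fixed $\alpha,\beta>0$.
\begin{itemize}
\item[\bf(E)] $e:\Elas e\ge0$ for all $e\in\R^{3\times3}$.
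\item[\bf(A)] $A(b,\tau)$ is a symmetric matrix, smooth in $\tau\in\mathbb S^2$, and $A\ge\alpha\Id$.
\item[\bf(P)] On the set $\{v\cdot\tau=0\}$, the function $\psi(b,\tau,v)$ is smooth and has a positive definite Hessian in $v$, with $\psi(b,\tau,0)=0$ and $\psi\ge\frac12\beta|v|^2$.
\end{itemize}
These go beyond the hypotheses of \cite{H18} in two respects. Condition {\bf(E)}, which expresses the stability of the material, is not assumed there, and $\psi$ is only required to be strictly convex. We use the Hessian condition only to show that the velocity depends regularly on the configuration.

For $0\le\lambda<\infty$, define
\[
\psi_\lambda(b,\tau,v):=\psi(b,\tau,\Proj v)+\tfrac12\lambda(v\cdot\tau)^2 .
\]
Let $\psi_\infty=\psi$ if $v\cdot\tau=0$, and $\psi_\infty=+\infty$ otherwise. Let $H^1_U$ be the space of continuous fields $v$ which are $H^1$ functions of arc length: $v$ is absolutely continuous on each edge, and $v_x=Jv_s$ with $v,v_s\in L^2({\rm d}s)$.

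\subsection{Evolution problem}
\begin{definition}\label{def:sol}
A \emph{solution} on $[0,T)$ is a map $U\in H^1_{\rm loc}([0,T);H^1(M;\R^3))$ with $U(0)=U^0$ such that, for almost every $t$, $U(t)$ is Lipschitz and $v=\dot U(t)$ minimises
\begin{equation}\label{eq:min}
\int_M\tfrac12v_s\cdot A(b,\tau)v_s+\psi_\lambda(b,\tau,v)-f\cdot v\dd s\qquad\text{over }H^1_{U(t)} .
\end{equation}
\end{definition}

For embedded loops and $\lambda=\infty$, this is the variational definition in \cite[\S2.7]{H18}. By convexity, any velocity which satisfies \eqref{eq:balance}, with $D^\perp\psi$ evaluated at $\Proj v$, is a minimiser for $\lambda=0$. We keep the Lagrangian description when lines meet, so that they pass through one another without reacting.

\begin{theorem}\label{th:energy}
Let $\lambda\in[0,\infty]$. Along any solution $\Phi$ is non--increasing, and for all $t$ and all $k\ge0$,
\[
\|D_y^kG(\cdot,b)\|_\infty\le \frac{C_k|b|}{\eps^{k+3/2}}\,\Phi(U^0)^{1/2},\qquad
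L(U(t))^{1/2}\le L(U^0)^{1/2}+\frac12\Big(\frac{t\,\Phi(U^0)}{\alpha}\Big)^{1/2},
\]
where $C_k$ depends only on $k$, $\Elas$ and $\varphi^1$.
\end{theorem}

For comparison, the bound on the mass for large times in \cite{H18} is doubly exponential, and requires a bound on the mass ratio.

\subsection{Finite tangential drag}
\begin{theorem}\label{th:finite}
Suppose either that $0<\lambda<\infty$ and $U^0$ is any initial configuration, or that $\lambda=0$ and $U^0$ is a system of $C^1$ loops. Then there is a solution $U\in C^1([0,\infty);W^{1,\infty}(M;\R^3))$, and every solution is a restriction of it. It satisfies
\begin{equation}\label{eq:Jbound}
e^{-C(t+t^2)}\le J\le e^{C(t+t^2)} .
\end{equation}
If $M$ has finitely many edges and $U^0$ is $C^1$, or $C^{1,\gamma}$, on each closed edge, then so is $U(t)$, and
\[
\sup_{t\le T}\MRatio(U(t))<\infty\qquad\text{for every }T<\infty .
\]
\end{theorem}

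In particular, the mass ratio never blows up for the force balance \eqref{eq:balance}. For $\lambda>0$, the initial mass ratio may even be infinite.

\subsection{Normal velocities}
When $\lambda=\infty$, we assume that $A$ is isotropic:
\begin{equation}\label{eq:iso}
A=\alpha_\parallel\,\tau\otimes\tau+\alpha_\perp\Proj,\qquad a:=\alpha_\parallel/\alpha_\perp,
\end{equation}
with positive constants $\alpha_\parallel$ and $\alpha_\perp$. The example given in \cite[\S2.6]{H18} has $a=1$. No isotropy is required of $\Elas$ or $\psi$. We call a solution \emph{classical} if $J$, $1/J$ and the Lipschitz constant of $\tau$ are bounded on compact time intervals.

\begin{theorem}\label{th:normal}
Let $\lambda=\infty$, assume \eqref{eq:iso}, and let $U^0$ be a system of $C^{1,1}$ loops.
\begin{enumerate}
\item There is a unique maximal classical solution, defined on an interval $[0,T_*)$. If $T_*<\infty$, its curvature is unbounded.
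\item For every $K>\|\kappa(0)\|_\infty$ and $\delta>0$, there is a solution on $[0,\infty)$ with the following properties.
\begin{enumerate}
\item On each bounded time interval, $J$, $1/J$ and $\MRatio$ are bounded, and $\tau$ is Lipschitz in $x$ apart from jumps (corners) at finitely many points of $M$.
\item Away from the corners, $|\kappa|\le K+C(1+t)$.
\item It equals the classical solution for as long as the latter satisfies $\|\kappa\|_\infty\le K$. Each corner lies within distance $\delta$ in $M$ of a point at which $|\kappa|$ exceeded $K$ at an earlier time.
\end{enumerate}
\item Unless $f\equiv0$ at $t=0$, there is a non--classical solution on a short time interval, with one corner and bounded mass ratio.
\end{enumerate}
\end{theorem}

The solutions in (2) satisfy Definition~\ref{def:sol} exactly. They depend on $K$ and on choices made in the construction, and their corners act as pinning points. By (3), the constrained problem has more than one solution from every regular configuration which is not an equilibrium, so the uniqueness statement in \cite{H18} does not hold under this reading.

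It remains to ask whether the classical solution is itself global. We call it \emph{planar} if each loop stays in a fixed plane. Suppose for instance that all loops lie initially in one plane, that the Burgers vectors are all parallel or all normal to this plane, and that $\Elas$ and each $\psi(b,\cdot,\cdot)$ are invariant under reflection in it. The reflection then maps classical solutions to classical solutions, so the solution is planar by uniqueness.

\begin{theorem}\label{th:planar}
In the setting of Theorem~\ref{th:normal}, the following hold.
\begin{enumerate}
\item Every planar classical solution satisfies $\MRatio(U(t))\le C(1+t)^2$ on $[0,T_*)$.
\item If $a\ge1$, the initial loops are $C^{3,1/a}$ and the classical solution is planar, then $T_*=\infty$.
\item Let $\Elas$ be isotropic and positive definite on symmetric matrices, and let $\psi=\frac12\alpha_\perp|v|^2$. If $0<\gamma\le1$ and $\gamma<1/a$, there is an embedded $C^{3,\gamma}$ loop whose classical solution is planar and has $T_*<\infty$. If $a<1$, the loop can be taken to be $C^\infty$.
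\end{enumerate}
\end{theorem}

Thus for $a=1$ the threshold is exactly $C^{3,1}$, and the example in (3) breaks down while its mass ratio stays bounded.

\subsection{Conclusion}
Solutions with finite density exist for all time under both readings of the model, and for $\lambda<\infty$ they are unique. Several questions remain. For $\lambda=\infty$, we do not treat anisotropic $A$ or initial data less regular than $C^{1,1}$, and we do not know whether smooth non--planar loops can develop infinite curvature when $a\ge1$. We also do not know whether {\bf(E)} can be dropped. Without it, the proof of Theorem~\ref{th:finite} gives a unique solution for as long as the length remains bounded, since $\|E_U\|_{L^2}\le CL(U)$.

\section{The energy and the Peach--Koehler force}\label{sec:energy}
In this section we prove Theorem~\ref{th:energy}, and record a simple bound on the mass ratio.

\subsection{Variation of the energy}
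By the Legendre--Hadamard condition, the Fourier transform of $D\mathsf{G}^\eps$ is bounded by $C|k|^{-1}|\widehat{\varphi^1}(\eps k)|$. Plancherel's theorem shows that $y\mapsto\mathcal B(y)$ is a smooth map into $L^2(\R^3)$, with
\begin{equation}\label{eq:B}
\|D^k\mathcal B(y)\|_{L^2}\le C_k\eps^{-k-1/2}.
\end{equation}
Hence the contribution of each component of $M$ to $E_U$ depends smoothly on the restriction of $U$, in the $H^1$ norm. We differentiate in a direction $v$ and integrate by parts. The vertex terms cancel, since $\mathcal B$ is linear in $b$, and we find
\begin{equation}\label{eq:dE}
DE_U[v]=\int_M\curl\mathcal B(U)[b,v\wedge U_x]\dd x .
\end{equation}
The contribution of a component has norm at most $C\int|v|\dd s$, so the formula may be summed over components. Integration along a segment gives
\begin{equation}\label{eq:Econt}
\|E_U-E_{\tilde U}\|_{L^2}\le C\big(L(U)+L(\tilde U)\big)\|U-\tilde U\|_\infty .
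\end{equation}
By \eqref{eq:PK} and \eqref{eq:B}, the same bound holds for the difference of the fields $G$, in the uniform norm. Moreover, $U\mapsto G(U(\cdot),b)$ is smooth from $W^{1,\infty}$ to $L^\infty$.

\begin{proof}[Proof of Theorem~\ref{th:energy}]
By \eqref{eq:dE}, $\Phi$ is absolutely continuous along a solution, and $\dot\Phi=-\int f\cdot v\dd s$. Compare the minimiser $v$ with $(1-\eta)v$, use the convexity of $\psi_\lambda$, and let $\eta\downarrow0$. This gives
\begin{equation}\label{eq:diss}
\int v_s\cdot Av_s+\psi_\lambda(b,\tau,v)\dd s\le\int f\cdot v\dd s
\end{equation}
on each component of $M$. Thus $\Phi$ is non--increasing. By {\bf(E)} we have $\Phi\ge0$, so that $\alpha\int_0^t\!\int|v_s|^2\dd s\dd t'\le\Phi(U^0)$. Since $\dot L\le L^{1/2}(\int|v_s|^2\dd s)^{1/2}$, the bound on $L$ follows. Finally, {\bf(E)} implies $\|\Elas E_U\|_{L^2}^2\le C\Phi(U)$, and the bound on $G$ follows from \eqref{eq:PK} and \eqref{eq:B}.
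\end{proof}

\subsection{A bound on the mass ratio}
\begin{lemma}\label{lem:ratio}
If $M$ can be cut into $N$ intervals, on each of which $\tau$ stays within distance $1$ of a fixed unit vector, then $\MRatio(U)\le4N\max|b|$.
\end{lemma}
\begin{proof}
If $|\tau-e|\le1$ and $|e|=1$, then $(e\cdot U)_s\ge\frac12$. The part of such an interval which is mapped into a ball of radius $r$ therefore has length at most $4r$.
\end{proof}

\section{Evolution with finite tangential drag}\label{sec:finite}
We now prove Theorem~\ref{th:finite}, so $\lambda<\infty$. The problem \eqref{eq:min} decouples over the components of $M$. Writing
\[
\sigma=Av_s,\qquad g=D_v\psi_\lambda(b,\tau,v)-f,
\]
its Euler--Lagrange equation states that $\sigma_s=g$ on each edge, and that $\sigma$ is \emph{balanced}: its incoming and outgoing values have equal sums at each vertex.

\subsection{A pointwise bound on the strain rate}
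The essential feature of the next estimate is that it is uniform as edges become short. The first step of its proof is a variant of Stewart's bound for scaled projections \cite{S89}.

\begin{lemma}\label{lem:strain}
Let $M'$ be a component of $M$ all of whose edges have positive length in the configuration $U$. Then any minimiser of \eqref{eq:min} satisfies
\[
\|v_s\|_{L^\infty(M')}\le C\big(1+\|f\|_\infty^2\big)L(U),
\]
where $C$ depends only on $A$, $\psi_\lambda$, the set of Burgers vectors and the combinatorial type of $M'$.
\end{lemma}

\begin{proof}
We parametrise $M'$ by arc length, and take all norms and integrals over $M'$.

\step{Bound in terms of $g$.}
We claim that $\|\sigma\|_\infty\le C\|\sigma_s\|_{L^1}$ whenever $v$ is continuous and $\sigma=Av_s$ is balanced. If not, there is a sequence of edge lengths, tangent fields and fields $v^j$ with $\|\sigma^j\|_\infty=1$ and $\|\sigma^j_s\|_{L^1}\to0$. Along a subsequence $\|\sigma^j-\sigma^*\|_\infty\to0$, where $\sigma^*$ is constant on each edge, balanced and not identically zero. Since $v^j$ is continuous,
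\[
0=\int\sigma^*\cdot v^j_s\dd s=\int\sigma^*\cdot A^{-1}\sigma^j\dd s .
\]
For large $j$, the last integrand is positive on every edge on which $\sigma^*\ne0$, and it vanishes on the others. This is a contradiction.

\step{Bound on $g$.}
Since $f$ is normal, \eqref{eq:diss} gives $\frac12\beta\|\Proj v\|_{L^2}^2\le\int f\cdot v\dd s\le\|f\|_{L^2}\|\Proj v\|_{L^2}$. Testing the equation with $v$, we obtain
\[
\int D_v\psi_\lambda(v)\cdot v\dd s\le\int f\cdot v\dd s\le2\beta^{-1}\|f\|_{L^2}^2 .
\]
As $\psi_\lambda$ is convex and non--negative, $\psi_\lambda(e)\ge D_v\psi_\lambda(v)\cdot(e-v)$ for every unit vector $e$. Hence $|D_v\psi_\lambda(v)|\le D_v\psi_\lambda(v)\cdot v+C$, and so $\|g\|_{L^1}\le C(1+\|f\|_\infty^2)L(U)$.
\end{proof}

\subsection{Local existence}
Let $\mathcal O$ be the set of $U\in W^{1,\infty}(M;\R^3)$ with $\operatorname{ess\,inf}J>0$. If $\lambda=0$, we also require that the form $\int|z_s|^2+|\Proj z|^2\dd s$ is coercive on $H^1(M;\R^3)$. The set $\mathcal O$ is open, and membership of it depends only on $U_x$.

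When $\lambda=0$, every $C^1$ immersion of a system of loops belongs to $\mathcal O$. Indeed, by compactness of the embedding $H^1\subset L^2$, coercivity can fail only if the form vanishes at some $z\ne0$. Then $z$ is a non--zero constant parallel to $\tau$ on some loop. The continuous field $\tau$ would be constant there, which is impossible on a closed curve.

\begin{lemma}\label{lem:lip}
For $U\in\mathcal O$, \eqref{eq:min} has a unique minimiser $\mathcal V(U)$, and $\mathcal V:\mathcal O\to W^{1,\infty}(M;\R^3)$ is locally Lipschitz.
\end{lemma}

\begin{proof}
Let $U$ and $\tilde U$ lie in a small ball in $\mathcal O$, and put $d=\|U-\tilde U\|_{W^{1,\infty}}$. We work on one component $M'$ at a time, and define its $L^2$ and $H^1$ norms using the normalised measure ${\rm d}x/|M'|$. The inequalities
\[
\|z\|_\infty\le C\|z\|_{H^1},\qquad \|z\|_\infty\le C\big(\|z\|_{L^2}+\|z_x\|_\infty\big)
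\]
then hold with constants independent of the component, the second for functions which are Lipschitz on each edge.

The functional is coercive and strictly convex, so it has a unique minimiser $v$, and $\|v\|_{H^1}\le C$. It satisfies
\[
\int_{M'}J^{-1}Av_x\cdot\phi_x+J\big(D_v\psi_\lambda(b,\tau,v)-f\big)\cdot\phi\dd x=0\qquad\text{for all }\phi\in H^1 .
\]
The coefficients $J^{-1}A$, $Jf$ and $JD_v\psi_\lambda(b,\tau,\cdot)$, the last on bounded sets, change by $O(d)$ in $L^\infty$ when $U$ is replaced by $\tilde U$. For bounded $v$ and $\tilde v$, with $z=v-\tilde v$, {\bf(P)} gives
\[
\big(D_v\psi_\lambda(b,\tau,v)-D_v\psi_\lambda(b,\tau,\tilde v)\big)\cdot z\ge c|\Proj z|^2+\lambda(z\cdot\tau)^2 .
\]
Subtracting the two equations and testing with $z$, we obtain $\|z\|_{H^1}\le Cd$, and hence $\|z\|_\infty\le Cd$.

It follows that $\sigma$ is bounded in $L^2$ and $\sigma_x=Jg$ is bounded in $L^\infty$, and that both change by $O(d)$ in these norms. Therefore $\sigma$, and with it $v_x=JA^{-1}\sigma$, is bounded in $L^\infty$ and changes by $O(d)$ in $L^\infty$.
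\end{proof}

\subsection{Conclusion of the proof}
By Lemma~\ref{lem:lip}, the equation $\dot U=\mathcal V(U)$ has a maximal $C^1$ solution in $\mathcal O$, defined on an interval $[0,T_*)$.

\step{Bounds for arbitrary solutions.}
For any solution in the sense of Definition~\ref{def:sol}, the length of each edge is continuous in time. While the edges of a component have positive length, Theorem~\ref{th:energy} and Lemma~\ref{lem:strain} give on that component
\begin{equation}\label{eq:Uxdot}
|\dot U_x|=|v_s|\,|U_x|\le C(1+t)|U_x| .
\end{equation}
This implies \eqref{eq:Jbound}. So no edge ever collapses, and both estimates hold on all of $M$ for as long as the solution exists. In particular, $U_x$ is Lipschitz in time with values in $L^\infty$ on bounded time intervals.

If $\lambda>0$, then \eqref{eq:diss} bounds the average of $|v|^2+|v_s|^2$ over each component by $C\|f\|_\infty^2$. Hence $\|v\|_\infty$ is also bounded on bounded time intervals.

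\step{Uniqueness.}
These bounds show that any solution is continuous with values in $W^{1,\infty}$; for $\lambda=0$ we also use the embedding $H^1(M)\subset L^\infty(M)$. While it lies in $\mathcal O$, it solves $\dot U=\mathcal V(U)$. It therefore agrees with the maximal solution on their common interval of definition.

\step{Regularity.}
On each edge, $X=U_x$ solves $\dot X=|X|A(b,X/|X|)^{-1}\sigma$. On compact subintervals of $[0,T_*)$, $\sigma$ is bounded and Lipschitz in $x$. Gr\"onwall's lemma gives
\[
|X(t,x)-X(t,x')|\le C(t)\big(|X(0,x)-X(0,x')|+|x-x'|\big),
\]
so $C^1$ and $C^{1,\gamma}$ regularity are preserved.

\step{Global existence.}
Suppose that $T_*<\infty$. By \eqref{eq:Jbound} and \eqref{eq:Uxdot}, $U_x$ converges in $L^\infty$ as $t\uparrow T_*$, and the limit is bounded away from zero. If $\lambda=0$, the limit is the derivative of a $C^1$ immersion. The coercivity constant is then uniform on $[0,T_*)$, so $\|v\|_\infty$ is bounded in this case as well. Hence $U(t)$ converges in $W^{1,\infty}$ to a point of $\mathcal O$, which contradicts maximality.

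\step{Mass ratio.}
If there are finitely many edges and $U^0$ is $C^1$ on each, then $\tau$ is uniformly continuous on the product of $[0,T]$ and any edge. Lemma~\ref{lem:ratio} applies with $N$ independent of $t\le T$. This completes the proof of Theorem~\ref{th:finite}.\qed

\section{Evolution with normal velocity}\label{sec:normal}
We turn to Theorem~\ref{th:normal}. From now on $\lambda=\infty$, \eqref{eq:iso} holds, and $M$ is a system of loops. The proof has three steps:
\begin{enumerate}
\item Solve a problem in which the direction of the velocity is prescribed at finitely many points, and show that its solutions satisfy Definition~\ref{def:sol}.
\item Derive bounds on the velocity which do not depend on the number of these points.
\item Add such points in pairs, at discrete times, to keep the curvature under control.
\end{enumerate}
For a normal field $\phi$ on a $C^{1,1}$ curve, we write $\nabla\phi=\Proj\phi_s$, so that $\phi_s=\nabla\phi-(\phi\cdot\kappa)\tau$. For the velocity we set
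\[
p=\nabla v,\qquad h=v\cdot\kappa,\qquad g=\alpha_\perp^{-1}\big(D^\perp\psi(b,\tau,v)-f\big).
\]

\subsection{Hinges}
Fix a finite, possibly empty, set $H\subset M$ of \emph{hinges}. The components of $M\setminus H$ will be called \emph{arcs}, and superscripts $\pm$ denote one--sided limits at a hinge. A \emph{state} is an element
\[
(U,J,\tau,n)\in W^{1,\infty}(M;\R^3)\times L^\infty(M)\times W^{1,\infty}(M\setminus H;\R^3)\times(\R^3)^H
\]
such that $\operatorname{ess\,inf}J>0$ and $|\tau|=1$, and such that at each hinge
\[
|n|=1,\qquad n\cdot\tau^\pm=0,\qquad\tau^+\ne-\tau^- .
\]
The derivative of the map $(\tau,n)\mapsto(|\tau|^2,|n|^2,n\cdot\tau^\pm)$ has a bounded right inverse at each state: vary $\tau$ along itself, vary $n$ along itself, and vary $\tau$ in the direction $n$ on either side of each hinge. The states therefore form a smooth Banach submanifold.

The velocity of a state is defined to be the minimiser of \eqref{eq:min}, with ${\rm d}s=J\dd x$ and $f=G(U,b)\wedge\tau$, over the space
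\[
V=\big\{v\in H^1(M;\R^3):\ v\cdot\tau=0,\text{ and }v\in\R n\text{ at each hinge}\big\}.
\]
We let states evolve by
\begin{equation}\label{eq:ODE}
\dot U=v,\qquad\dot J=-hJ,\qquad\dot\tau=p,\qquad\dot n=-(n\cdot p^+)\frac{\tau^++\tau^-}{1+\tau^+\cdot\tau^-}.
\end{equation}

\begin{lemma}\label{lem:hinge}
The velocity of a state satisfies
\begin{equation}\label{eq:EL}
\nabla p=ah\kappa+g\quad\text{on each arc},\qquad n\cdot p^+=n\cdot p^-\quad\text{at each hinge}.
\end{equation}
The system \eqref{eq:ODE} has a unique maximal solution from each state. If $U_x=J\tau$ initially, then this relation persists, and $\dot U$ minimises \eqref{eq:min} over all of $H^1_U$ for all but countably many $t$.
\end{lemma}

\begin{proof}
\emph{Smoothness of the velocity.}
Given a state, choose a unit normal field $e^0$ which is Lipschitz on each arc and equals $n$ on both sides of each hinge. For nearby states, add to $e^0$ the changes in the vectors $n$, multiplied by fixed cut--off functions, and then project onto the normal plane and normalise. This gives a unit normal field $e_2\in W^{1,\infty}(M\setminus H)$, equal to $n$ at hinges, which depends smoothly on the state. With $e_1=e_2\wedge\tau$, we have
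\[
V=\{u_1e_1+u_2e_2:\ u\in H^1(M;\R^2),\ u_1=0\text{ on }H\}.
\]
On this fixed space of functions $u$, the functional is coercive, is smooth in $u$ and in the state, and has a coercive second derivative in $u$. By the implicit function theorem, its unique minimiser $v\in H^1$ depends smoothly on the state. So do $h,g\in L^\infty$ and $p\in L^2$.

The Euler--Lagrange equation is
\begin{equation}\label{eq:weak}
\int_Mp\cdot\nabla\phi+(ah\kappa+g)\cdot\phi\dd s=0\qquad\text{for all }\phi\in V .
\end{equation}
Taking $\phi=\Proj\zeta$, with $\zeta$ compactly supported in an arc, gives
\begin{equation}\label{eq:ps}
p_s=ah\kappa+g-(p\cdot\kappa)\tau .
\end{equation}
Hence $p$ depends smoothly on the state, first in $H^1(M\setminus H)$ and then in $W^{1,\infty}(M\setminus H)$. So does $v_x=J(p-h\tau)\in L^\infty$. For any normal field $\phi\in H^1(M;\R^3)$, integration by parts now gives
\begin{equation}\label{eq:jump}
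\int_Mp\cdot\nabla\phi+(ah\kappa+g)\cdot\phi\dd s=-\sum_{H}(p^+-p^-)\cdot\phi .
\end{equation}
Together with \eqref{eq:weak}, this proves \eqref{eq:EL}.

\step{Existence.}
The right--hand side of \eqref{eq:ODE} is smooth. It is tangent to the manifold of states, since $\tau\cdot p=0$, $\dot n\cdot n=0$ and, by \eqref{eq:EL}, $\dot n\cdot\tau^\pm=-n\cdot p^\pm$. A smooth vector field on a Banach manifold has unique maximal integral curves \cite[Ch.~IV]{L99}. Since $v_x=J(p-h\tau)$, the quantity $U_x-J\tau$ is constant along them.

\step{Hinges impose no extra constraint.}
Let $\phi\in H^1$ be normal, and consider one hinge. By continuity, $\phi$ is orthogonal there to both $\tau^+$ and $\tau^-$. If $\tau^+\ne\tau^-$, it follows that $\phi\in\R n$, and the corresponding term in \eqref{eq:jump} vanishes. On the other hand, $p^+-p^-$ is the time derivative of $\tau^+-\tau^-$. Any time at which $\tau^+=\tau^-$ and $p^+\ne p^-$ is thus an isolated zero of $\tau^+-\tau^-$, and there are at most countably many such times. At all other times the right--hand side of \eqref{eq:jump} is zero for every normal $\phi$, and $v$ is a minimiser by convexity.
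\end{proof}

From now on, all states satisfy $U_x=J\tau$ and $\Phi(U)\le\Phi(U^0)$. By Lemma~\ref{lem:hinge} and Theorem~\ref{th:energy}, these conditions are preserved by \eqref{eq:ODE}, and $f$ is uniformly bounded.

\subsection{Bounds on the velocity}
The proof of the next lemma uses the argument of Kato's inequality \cite{K72}. We write $\hat v=v/|v|$ where $v\ne0$.

\begin{lemma}\label{lem:bounds}
There are constants $C_0$ and $C$, depending only on the model, the Burgers vectors and an upper bound for $\Phi(U^0)$, such that every state has the following properties, where $L=L(U)$.
\begin{enumerate}
\item $|v|\le C_0$ and $|g|\le C_0$.
\item On each loop, $|v|_{ss}\ge-C_0$ in the sense of distributions, and $\big||v|_s\big|\le C_0L$. Moreover,
\[
\int_{\{v\ne0\}}|v|\,|\hat v_s|^2\dd s\le CL .
\]
\item If an arc $I$ of length $d$ joins hinges whose vectors satisfy $|n\cdot n'|\le\frac12$, then $\sup_I|v|\le CLd$.
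\item On any arc $I$ of length $d$,
\[
\sup_I|p|\le2d^{-1}\sup_I|v|+d\,C_0\big(a\|\kappa\|_\infty^2+1\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For every scalar function $\zeta\in H^1(M)$, we may take $\phi=\zeta v$ in \eqref{eq:weak}. Hence
\begin{equation}\label{eq:vsq}
\tfrac12(|v|^2)_{ss}=|p|^2+ah^2+g\cdot v
\end{equation}
on the whole of each loop, including the hinges. By {\bf(P)}, $\alpha_\perp g\cdot v\ge\frac12\beta|v|^2-|f||v|$. The maximum principle gives $|v|\le2\|f\|_\infty/\beta$, and (1) follows.

Let $r=(|v|^2+\eta^2)^{1/2}$ for $\eta>0$. Since $|v|^2|\hat v_s|^2=|p|^2+h^2-(\hat v\cdot p)^2$, equation \eqref{eq:vsq} yields
\[
r_{ss}\ge\min\{1,a\}\,\frac{|v|^2|\hat v_s|^2}{r}-C_0,
\]
where the first term on the right is omitted on $\{v=0\}$. Letting $\eta\to0$ gives $|v|_{ss}\ge-C_0$, and integrating over the loop first gives the integral bound. The function $|v|_s$ has mean zero, and the negative part of its derivative has mass at most $C_0L$. This proves (2).

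For (3), the Lipschitz bound in (2) shows that it suffices to bound $\min_I|v|$, which we may assume to be positive. The values of $\hat v$ at the ends of $I$ are $\pm n$ and $\pm n'$, and these are at distance at least $1$. Thus $\int_I|\hat v_s|^2\dd s\ge1/d$, and (2) gives $\min_I|v|\le CLd$.

For (4), use a parallel frame of the normal bundle along $I$, after cutting $I$ at a point if it is a whole loop. In this frame $v$ has first derivative $p$, whose mean is at most $2d^{-1}\sup_I|v|$ in norm, and second derivative $ah\kappa+g$.
\end{proof}

By \eqref{eq:ODE} and \eqref{eq:ps}, the curvature $\kappa=\tau_x/J$ evolves by
\begin{equation}\label{eq:kappa}
\dot\kappa=(1+a)h\kappa+g-(p\cdot\kappa)\tau,\qquad\text{so that}\qquad\partial_t|\kappa|\le(1+a)|v||\kappa|^2+C_0 .
\end{equation}

\begin{lemma}\label{lem:cont}
A solution of \eqref{eq:ODE} can be continued past any finite time up to which $\|\kappa\|_\infty$ stays bounded and $|\tau^+-\tau^-|\le1$ at all hinges.
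\end{lemma}
\begin{proof}
The function $h$ is bounded, and hence so are $J$ and $1/J$. The lengths of the arcs are then bounded above and below, so Lemma~\ref{lem:bounds}(4) and \eqref{eq:ps} bound $p$ and $p_x$. The right--hand side of \eqref{eq:ODE} is therefore bounded, and the solution converges to a state.
\end{proof}

\subsection{Classical and non--classical solutions}
\begin{proof}[Proof of Theorem~\ref{th:normal}(1) and (3)]
Lemmas~\ref{lem:hinge} and~\ref{lem:cont} with $H=\emptyset$ give a classical solution, which persists while its curvature is bounded. Conversely, any classical solution defines a curve of states which satisfies \eqref{eq:ODE} in $L^2$ for almost every $t$. As in Lemma~\ref{lem:cont}, the right--hand side is bounded in the norm of the state space on compact time intervals. The curve is thus continuous in that norm, and is an integral curve. This proves (1).

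Suppose that $f\not\equiv0$ at $t=0$. By \eqref{eq:EL}, the initial velocity $v^0$ of the classical solution is non--zero at some point $x_0$. Place a hinge at $x_0$, with $n$ orthogonal to $\tau(x_0)$ and to $v^0(x_0)$. Lemma~\ref{lem:hinge} gives a solution which is $C^1$ in time and has $\dot U(0,x_0)\in\R n$. It therefore differs from the classical solution on every interval $[0,t)$, and by (1) it must develop a corner at $x_0$. Its mass ratio is bounded for short times by Lemma~\ref{lem:ratio}.
\end{proof}

\subsection{Construction of global solutions}
\begin{proof}[Proof of Theorem~\ref{th:normal}(2)]
Set $\bar K(t)=K+1+(C_0+1)t$. We construct times $0=t_0<t_1<\dots$ and finite sets $\emptyset=H_0\subset H_1\subset\dots$, and a solution which solves \eqref{eq:ODE} on $[t_j,t_{j+1}]$ with hinge set $H_{j+1}$. The inductive hypothesis is that
\begin{equation}\label{eq:ind}
\|\kappa(t)\|_\infty\le\bar K(t)\quad\text{for }t\le t_j,\qquad|\tau^+-\tau^-|\le1-2^{-j}\quad\text{on }H_j\text{ at time }t_j .
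\end{equation}
It holds for $j=0$. Assume it for some $j$, and let $N=\lfloor t_j\rfloor+2$. Below, $C_N$ denotes constants which depend only on $N$, $K$, the model and the initial data. In particular, they do not depend on $j$, on the hinges, or on the small parameters $r$ and $\eta$.

\step{Placing the hinges.}
Let $Z_j$ be the support of Lebesgue measure restricted to $\{|\kappa(t_j)|>K\}$. Given $r>0$, choose a finite set $Y$ with $H_j\subset Y\subset H_j\cup Z_j$ such that each point of $Z_j$ is within distance $r$ of $Y$. Let $\eta\in(0,1)$ be so small that any two points of $Y$ are at least $5\eta$ apart in $M$, and each circle of $M$ has length at least $5\eta$. For each $y\in Y$, add the two \emph{pairs} of hinges
\[
\{y-\eta-\eta^2,\ y-\eta\}\qquad\text{and}\qquad\{y+\eta,\ y+\eta+\eta^2\}.
\]
In each pair, choose the unit normals $n$ and $n'$ to be orthogonal to one another. This defines $H_{j+1}$. Every arc is now either a whole loop, or has parameter length at least $\eta^2$ and an endpoint in one of the new pairs.

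Solve \eqref{eq:ODE} from time $t_j$. Let $\Delta\le1$, and consider the maximal subinterval of $[t_j,t_j+\Delta]$ starting at $t_j$ on which the solution exists and
\begin{equation}\label{eq:boot}
\|\kappa\|_\infty\le\bar K(N)+1,\qquad|\tau^+-\tau^-|\le1\text{ on }H_{j+1},\qquad|n\cdot n'|\le\tfrac12\text{ for each new pair}.
\end{equation}
All three inequalities are strict at time $t_j$.

\step{Uniform estimates.}
On this interval, and at all earlier times, we have $L\le C_N$ and $|h|\le C_N$. Hence $C_N^{-1}\le J\le C_N$, and arc length is comparable to parameter length. By Lemma~\ref{lem:bounds}(3), $|v|\le C_N\eta^2$ on the arc between the hinges of each new pair.

The Lipschitz bound on $|v|$ now gives $\sup_I|v|\le C_Nd$ on every arc $I$ of length $d$; for a whole loop this holds because $d\ge C_N^{-1}$. By Lemma~\ref{lem:bounds}(4), \eqref{eq:ODE} and \eqref{eq:kappa},
\[
|p|\le C_N,\qquad|\dot n|\le C_N,\qquad\partial_t|\kappa|\le C_N .
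\]
We can therefore fix $\Delta=\Delta_N>0$ so small that $|\tau^+-\tau^-|\le\frac12$ at the new hinges, $|n\cdot n'|\le\frac14$ for the new pairs, and $|\kappa|\le K+1$ outside $Z_j$.

\step{The set of high curvature.}
Each point of $Z_j$ is within distance $r+\eta$ of a new pair, so $|v|\le C_N(r+\eta)$ on $Z_j$. Choose $r$, and then $\eta$, so small that $(1+a)|v||\kappa|^2\le1$ there. By \eqref{eq:kappa}, $\partial_t|\kappa|\le C_0+1$ on $Z_j$. Hence $\|\kappa(t)\|_\infty\le\bar K(t)$.

\step{The old hinges.}
Let $y\in H_j$. We have $|v|\le C_N\eta^2$ at $y\pm\eta$, and $|v|_{ss}\ge-C_0$ in between. Thus $|v|\le C_N\eta^2$ on $[y-\eta,y+\eta]$. Lemma~\ref{lem:bounds}(4), applied to the two arcs which meet at $y$, gives $|p^\pm|\le C_N\eta$. After reducing $\eta$, the jump $\tau^+-\tau^-$ at $y$ changes by at most $2^{-j-1}$. We also require that $2\eta<2^{-j-1}\delta$.

\step{Conclusion.}
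We have shown that \eqref{eq:boot} holds with strict inequalities, uniformly on the interval considered. By Lemma~\ref{lem:cont}, the solution exists until $t_{j+1}:=t_j+\Delta_N$, and \eqref{eq:ind} holds with $j+1$ in place of $j$. Since $\Delta_N$ depends on $j$ only through $N$, we have $t_j\to\infty$. By Lemma~\ref{lem:hinge}, the resulting map $U$ is a solution on $[0,\infty)$.

Property (b) follows from \eqref{eq:ind}. On a bounded time interval there are finitely many hinges, and $L$, $J$, $1/J$ and $\kappa$ are bounded, so (a) follows from Lemma~\ref{lem:ratio}. No hinge is placed until some $Z_j$ is non--empty. By induction and the last condition on $\eta$, each point of $H_{j+1}$ is at distance less than $\delta$ from $Z_0\cup\dots\cup Z_j$. This proves (c).
\end{proof}

\section{Planar dislocations}\label{sec:planar}
Finally, we prove Theorem~\ref{th:planar}. On one loop of a planar classical solution, write $\tau=(\cos\theta,\sin\theta)$, $\nu=(-\sin\theta,\cos\theta)$ and $v=u\nu$. In this section $\kappa$, $p$ and $g$ denote the components along $\nu$ of the corresponding vectors. Then
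\begin{equation}\label{eq:planar}
\dot\theta=p=u_s,\qquad p_s=a\kappa^2u+g,\qquad g=\Gamma(\tau,u)-F(t,U),
\end{equation}
where $\Gamma$ is smooth and $F=\alpha_\perp^{-1}G\cdot(\tau\wedge\nu)$. Since $\tau\wedge\nu$ is constant, $F(t,\cdot)$ is a function on the plane, and by Theorem~\ref{th:energy} its derivatives of each order are bounded uniformly in $t$.

By \eqref{eq:ODE} and \eqref{eq:kappa}, the quantities
\[
w:=J^{1+a},\qquad m:=w\kappa
\]
solve a linear system with bounded coefficients:
\begin{equation}\label{eq:wm}
\dot w=-(1+a)um,\qquad\dot m=gw .
\end{equation}

\subsection{The mass ratio}
Since $|\hat v_s|=|\kappa|$ where $u\ne0$, Lemma~\ref{lem:bounds}(2) and \eqref{eq:planar} give
\begin{equation}\label{eq:L1}
\int\kappa^2|u|\dd s+\int|p_s|\dd s\le CL\le C(1+t).
\end{equation}
As $\dot\theta_x=p_x$, the total curvature $\int|\theta_x|\dd x$ is at most $C(1+t)^2$. We cut the loops into intervals of total curvature at most $1$ and apply Lemma~\ref{lem:ratio}. This proves Theorem~\ref{th:planar}(1).

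\subsection{Global regularity}
\begin{proof}[Proof of Theorem~\ref{th:planar}(2)]
Let $\gamma=1/a\le1$, and suppose that $T_*<\infty$. Constants may depend on $T_*$. By \eqref{eq:wm} and \eqref{eq:L1}, and because $p$ has mean zero, we have on $[0,T_*)$
\begin{equation}\label{eq:wmbound}
C^{-1}\le w+|m|\le C,\qquad|u|+|p|+|g|\le C .
\end{equation}

\step{Persistence of regularity.}
On a compact subinterval of $[0,T_*)$, the coefficients $u$ and $g$ in \eqref{eq:wm} are uniformly Lipschitz in $x$, and hence so are $w$ and $m$. Then $J$, $\theta_x=mJ^{-a}$, $u_x=Jp$ and $U_x$ are Lipschitz, so $u$ and $g$ are bounded in $C^{1,1}$. Since $w(0)=1$ and $m(0)=\kappa(0)\in C^{1,\gamma}$, it follows from \eqref{eq:wm} that
\[
\Lambda(t):=\big(1+[w_x]_\gamma+[m_x]_\gamma\big)^{1/(1+\gamma)}
\]
is locally bounded on $[0,T_*)$. We will show that it is bounded.

\step{First derivatives.}
We use Glaeser's argument \cite{G63}. Since $w$ is positive and periodic, $0\le w-|w_x|r+(\Lambda r)^{1+\gamma}$ for all $r>0$. Taking $r=J^a/\Lambda$, and arguing similarly for $C+m$, we find that
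\begin{equation}\label{eq:first}
|w_x|\le2\Lambda J,\qquad|(J^a)_x|\le2\Lambda,\qquad[J]_\gamma\le C\Lambda^\gamma,\qquad|m_x|\le C\Lambda .
\end{equation}
Put $r(x)=cJ(x)^a/\Lambda$, with $c$ small. On the interval $I_x$ of radius $r(x)$ about $x$, the function $J$ is comparable to $J(x)$, and
\[
|m-m(x)|\le\tfrac12J(x)^a,\qquad|u-u(x)|\le CJ(x)r(x).
\]

\step{A pointwise bound.}
We claim that
\begin{equation}\label{eq:key}
m^2|u|/w\le C\Lambda .
\end{equation}
Where $|m|\le J^a$, this is clear, since then $m^2/w\le J^{a-1}\le C$. At any other point $x$, we have $|m|\ge\frac12|m(x)|$ on $I_x$. By \eqref{eq:L1},
\[
C\ge\int_{I_x}m^2J^{-1-2a}|u|\dd x'\ge c\,m^2J^{-1-2a}r\,\big(|u|-CJr\big),
\]
with the right--hand side evaluated at $x$. Thus $m^2|u|/w\le CJ^a/r+Cm^2J^{-a}r\le C\Lambda$, as claimed.

\step{Closing the estimate.}
By \eqref{eq:planar} and \eqref{eq:key}, $|\theta_x|+|p_x|\le C\Lambda J^{-a}$. Let $\xi$ be any bounded function of $(\tau,u,p,U)$ with bounded first derivatives. Then $|\xi(x')-\xi(x)|\le C\min\{1,|x'-x|/r(x)\}$, and since $\gamma\le1$,
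\begin{equation}\label{eq:xi}
J(x)|\xi(x')-\xi(x)|\le C\Lambda^\gamma|x'-x|^\gamma,\qquad[J\xi]_\gamma\le C\Lambda^\gamma .
\end{equation}
Since $w\theta_x=Jm$, we may write
\[
(um)_x=Jp\,m+um_x,\qquad(gw)_x=gw_x+J\xi_1m+J\xi_2w,
\]
where $p$, $g$, $\xi_1$ and $\xi_2$ are functions of this type. By \eqref{eq:first} and \eqref{eq:xi}, each term on the right has $C^{0,\gamma}$ seminorm at most $C\Lambda^{1+\gamma}$; for $gw_x$ we use that $|w_x|\le2\Lambda J$. Hence \eqref{eq:wm} gives
\[
\Lambda(t)^{1+\gamma}\le\Lambda(0)^{1+\gamma}+C\int_0^t\Lambda^{1+\gamma}\dd t',
\]
and $\Lambda$ is bounded on $[0,T_*)$.

Now $(w+|m|)|h|=|m||u|+m^2|u|/w$ is bounded by \eqref{eq:key}, so $h$ is bounded by \eqref{eq:wmbound}. Since $\dot J=-hJ$, the function $w$ is bounded away from zero, and $\kappa=m/w$ is bounded. This contradicts Theorem~\ref{th:normal}(1).
\end{proof}

\subsection{Blow--up of the curvature}
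\begin{proof}[Proof of Theorem~\ref{th:planar}(3)]
We take a single loop in a plane normal to $b$, oriented so that $\nu$ points inwards. The classical solution is planar, and $g=u-F$, so that
\begin{equation}\label{eq:u}
u_{ss}=(1+a\kappa^2)u-F .
\end{equation}
Set $\mu=1+\gamma$, $q=1/(1+a)$ and $\vartheta=\mu(1-q)$. The hypothesis $\gamma<1/a$ says that $\vartheta<1$.

\step{Initial data.}
A circle has positive energy. Otherwise $E_U$ would be skew, so the Fourier transform $\hat z(k)$ of the smoothed slip would satisfy $\xi\cdot\hat z(k)\xi=0$ for all $\xi\perp k$. This is false, as $\hat z(k)$ is a non--zero multiple of $b\otimes b$ for small $k$. The energy tends to zero with the radius, so it has a positive derivative at some radius $R$. By symmetry, $F$ equals a constant $2c_0>0$ on this circle.

Let $0<\delta_0\le\frac12$, and let $\ell>0$ be small depending on $\delta_0$. We choose $U^0$ to be symmetric about its normal line at $x=0$ and smooth away from $x=0$, with
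\[
1/\kappa=\delta_0+|x/\ell|^\mu\quad\text{for }|x|\le\ell,\qquad|\kappa|\le K_0:=2+2/R\quad\text{elsewhere},
\]
and tending to the circle in $C^1$ as $\ell\to0$. To obtain such a loop, extend the curvature smoothly so that it equals $1/R$ for $|x|\ge2\ell$, integrate, and close the resulting curve by interpolating with the circle away from $x=0$. The loop is embedded and $C^{3,\gamma}$, and it is $C^\infty$ if $\gamma=1$. By uniqueness the solution remains symmetric, and so does $F$.

Below, $t_0$, $c_1$ and $C_1$ are independent of $\delta_0$ and $\ell$, while $C$ may depend on $\delta_0$ but not on $\ell$. We will choose $\delta_0$ small first, and then $\ell$.

\step{Short--time bounds.}
On $[-\ell,\ell]$, the radius of curvature $\rho=1/\kappa$ satisfies
\begin{equation}\label{eq:rho}
\dot\rho=-(1+a+\rho^2)u+F\rho^2 .
\end{equation}
By \eqref{eq:Econt}, Lemma~\ref{lem:bounds}(1), \eqref{eq:kappa} and \eqref{eq:rho}, there is $t_0>0$ such that the following hold for $t\le t_0$, while the classical solution exists: $F\ge c_0$ on the loop, $0<\rho\le3$ for $|x|\le\ell$, and $|\kappa|\le2K_0$ and $J\ge\frac12$ for $|x|\ge\ell$.

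The maximum principle for \eqref{eq:u} gives $u\ge0$. On an arc of length $R$ which starts at $x=\ell$, we have $u_{ss}\le k^2u-c_0$, where $k^2=1+4aK_0^2$. Evaluating the resulting upper bound at the far end, we get
\begin{equation}\label{eq:hopf}
0\le u(\ell)\cosh kR+p(\ell)\frac{\sinh kR}{k}-c_0\frac{\cosh kR-1}{k^2}.
\end{equation}

For $0\le x\le\ell$, write $y=x/\ell$, $\delta(t)=\rho(t,0)$, $u_0(t)=u(t,0)$ and $D=\rho-\delta$. By \eqref{eq:rho},
\begin{equation}\label{eq:D}
|\dot D|\le C_1\big(|D|+|u-u_0|+|F(U(x))-F(U(0))|\big).
\end{equation}
Let $s(x)$ be the arc length from $0$ to $x$, and normalise $\theta(0)=0$. Since $F$ is even about the axis of symmetry and $\theta$ is increasing on $[0,\ell]$,
\begin{equation}\label{eq:Fdiff}
|F(U(x))-F(U(0))|\le C\big(s(x)^2+s(x)\theta(x)\big).
\end{equation}
We reduce $t_0$ so that $C_1t_0\le\frac1{12}$, and assume for a contradiction that $T_*>t_0$.

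By symmetry $p(0)=0$, and $p$ and $\theta$ are Lipschitz in $x$ on $[0,t_0]$. The last two terms in \eqref{eq:D} are therefore $O(x^2)$. Since $\mu\le2$, the function $D/y^\mu$ is continuous in time with values in $L^\infty(0,\ell)$, and it equals $1$ at $t=0$. Consider the maximal interval $[0,t_1]\subset[0,t_0]$ on which
\begin{equation}\label{eq:boot2}
|D-y^\mu|\le\tfrac12y^\mu,\qquad\delta\le2\delta_0 .
\end{equation}

\step{The speed at the tip.}
Put $\rho_y=\delta+y^\mu$. We have $\dot m=g\rho m$ and $J=(m\rho)^q$. Hence on $[0,t_1]$, $\rho$ is comparable to $\rho_y$, and $J$ is comparable to $\rho_y^q$. It follows that
\begin{gather*}
s(x)\le C\ell y\rho_y^q,\qquad Q(x):=\int_0^x\kappa^2\dd s\le C\ell\int_0^y\rho_z^{q-2}\dd z,\\
\int_0^\ell\kappa^2s\dd s\le C\ell^2\int_0^1y^{1-2\vartheta}\dd y\le C\ell^2 .
\end{gather*}
Let $\bar p(x)=\sup_{[0,x]}|p|$, so that $|u-u_0|\le s\,\bar p$. Integrating \eqref{eq:planar} gives $\bar p\le au_0Q+C\ell^2\bar p+Cx$. For small $\ell$, we conclude that
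\begin{equation}\label{eq:pbar}
\bar p(x)\le2au_0Q(x)+Cx .
\end{equation}
Inserting this into \eqref{eq:hopf}, we obtain for small $\ell$
\begin{equation}\label{eq:speed}
u_0\big(1+Q(\ell)\big)\ge c_1>0 .
\end{equation}
In particular $\delta^2\le c_1^{-1}(4\delta_0^2+C\ell)u_0$. If $\delta_0$ and $\ell$ are small, \eqref{eq:rho} now gives $\dot\delta\le-u_0<0$. Thus $\delta\le\delta_0$, and we may use $\delta$ as a variable of integration in place of $t$. Since $\int_0^\infty\rho_z^{q-2}\dd\delta\le Cz^{-\vartheta}$, \eqref{eq:speed} yields
\begin{equation}\label{eq:time}
c_1t_1\le\int_0^{t_1}u_0\big(1+Q(\ell)\big)\dd t\le\delta_0+C\ell .
\end{equation}

\step{Improving the bound on $D$.}
We split the following integral at $\delta=y^\mu$, and use $y^{2-\mu}\le\delta^{2/\mu-1}$ in the upper range:
\[
\int_0^1\rho_y^q\int_0^y\rho_z^{q-2}\dd z\dd\delta\le Cy^{1+\mu-2\vartheta}+Cy^{\mu-1}\int_0^1\delta^{2(1-\vartheta)/\mu-1}\dd\delta\le Cy^{\mu-1}.
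\]
Together with \eqref{eq:pbar} and $u_0\le-\dot\delta$, this gives
\[
\int_0^{t_1}|u-u_0|\dd t\le C\ell^2y^\mu .
\]
Next, $\rho_z\ge(z/y)^\mu\rho_y$ for $z\le y$, and $y^{2-\mu}\le\rho_y^{2/\mu-1}$. Hence
\[
s(x)\theta(x)\le C\ell^2y\rho_y^q\int_0^y\rho_z^{q-1}\dd z\le C\ell^2y^2\rho_y^{2q-1}\le C\ell^2y^\mu\rho_y^{2(1-\vartheta)/\mu}\le C\ell^2y^\mu .
\]
Integrating \eqref{eq:D} and using \eqref{eq:Fdiff}, we find for small $\ell$ that
\[
|D-y^\mu|\le\big(\tfrac32C_1t_0+C\ell^2\big)y^\mu\le\tfrac14y^\mu\qquad\text{on }[0,t_1].
\]
Both inequalities in \eqref{eq:boot2} have been improved, so $t_1=t_0$. This contradicts \eqref{eq:time} once $\delta_0$, and then $\ell$, are small enough. Therefore $T_*\le t_0$.
\end{proof}

\end{document}
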